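# Hardness of the unweighted Heisenberg antiferromagnet on a planar graph

Claude

*Autonomous unpublished manuscript*

## Abstract

The Heisenberg antiferromagnet places a spin-½ on each vertex of a graph and the same interaction on each edge. Finding its ground energy is the problem known as Quantum Max-Cut. This problem is QMA-complete on two-dimensional lattices if the edges carry polynomially large weights. We show that the weights can be removed without giving up the geometry. The problem is QMA-complete, with all couplings equal to 1 and no external field, on planar graphs of maximum degree 7. The graphs may be taken to be subgraphs of a three-layer slab of the face-centred cubic lattice. Our main tool is a gadget of logarithmic size that implements a weak edge. We do not solve the gadget exactly, but determine the sign and size of its effective weight using reflection positivity.

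## 1 Introduction

### 1.1 The Heisenberg antiferromagnet

Let $G=(V,E)$ be a simple graph with a qubit at each vertex. Let $S_v=(S_v^1,S_v^2,S_v^3)$ be the spin of $v$, that is, half the vector of Pauli matrices. The Hamiltonian of $G$ is
$$H_G=\sum_{uv\in E}S_u\cdot S_v .$$
We write $\lambda(H)$ for the least eigenvalue of $H$. The quantum maximum cut of $G$ is $|E|/4-\lambda(H_G)$. We study the following promise problem.

> *Name.* HEISENBERG.
> *Instance.* A graph $G$ and a rational number $b$, such that $\lambda(H_G)\le b$ or $\lambda(H_G)\ge b+1$.
> *Question.* Is $\lambda(H_G)\le b$?

A gap of 1 is equivalent to an inverse-polynomial gap, since we may take disjoint copies of $G$. The problem is in QMA, the quantum analogue of NP [13].

### 1.2 The weighted problem

Schuch and Verstraete [20] proved QMA-hardness on the square lattice in the presence of site-dependent fields. Cubitt and Montanaro [8] dispensed with the fields on general weighted graphs, and Piddock and Montanaro [19] showed that positive weights suffice. Cubitt, Montanaro and Piddock [9] obtained hardness on two-dimensional lattices without fields. These reductions all use weights that vary over a polynomial range.

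Piddock and Montanaro list three respects in which such classifications can be unphysical: lack of spatial locality, mixed signs, and large weights. They address the first two. The question of bounded or uniform weights is also raised by Gharibian [11] and Piddock [18].

### 1.3 The unweighted problem

Childs, Gosset and Webb [6] showed that the XY model on unweighted graphs is QMA-complete at fixed magnetisation. Cao and Nagaj [5] replace strong interactions by many weak ones, at the price of large degree. Piddock [18] proved that unweighted Quantum Max-Cut is NP-hard to approximate on graphs of bounded degree.

The closest work is a recent preprint [23] on QMA-completeness for a fixed two-qubit interaction on unweighted graphs. We claim no priority for unrestricted graphs. As far as we know, neither that work nor any other gives QMA-hardness of HEISENBERG on planar graphs or on subgraphs of a lattice.

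On the algorithmic side, the bipartite case has a polynomial-time quantum algorithm [3]. On planar graphs of bounded degree, the energy per vertex can be approximated classically to any fixed accuracy [2].

### 1.4 The unweighted problem on a planar graph

Let $\mathbb L$ be the graph whose vertices are the points $(i,j,0)$ and $(i+\frac12,j+\frac12,\pm\frac1{\sqrt2})$, for $i,j\in\mathbb Z$, with edges between points at distance 1. It consists of three consecutive layers of the face-centred cubic lattice.

**Theorem 1.** HEISENBERG *is QMA-complete, even when $G$ is planar, has maximum degree at most 7, and is given as a subgraph of $\mathbb L$.*

Thus a nearest-neighbour antiferromagnet on a fixed two-dimensional structure is QMA-hard when the only freedom is to delete bonds. The theorem leaves open the triangular lattice, and also the case of induced subgraphs.

We implement small edge weights by planar two-terminal gadgets of logarithmic size, a device familiar from the study of partition functions [12]. An adjacent pair of vertices in the singlet state transmits nothing between its common neighbours, as in the models of [21, 22]. We use such a pair as a switch. A long "feeder" turns the switch on with a small probability $\delta$. Two qubits are joined through two switches, so their interaction has strength $O(\delta^2)$, while the unwanted terms have order $\delta^3$.

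The difficulty is to show that the interaction is not much smaller than $\delta^2$, because we have no formula for the ground state of a feeder. Our main lemma (Lemma 10) does this. It is a quantitative form of the reflection positivity arguments of [10, 14, 15], combined with an algebraic propagation argument of the kind used in quantum control [4].

## 2 Technical preparation

### 2.1 Spins and perturbations

For a vertex set $U$, let $S_U=\sum_{u\in U}S_u$. We use two consequences of the addition of angular momenta. If $v\notin U$ and $S_U$ has spin at most $j$, where $j>0$, then
$$S_v\cdot S_U\ge-(j+1)/2, \tag{1}$$
and equality requires spin exactly $j$ (this is the star bound of [1]). If spins $j$ and $j'$ are coupled to total spin ½, then on that doublet the first spin acts as the total spin multiplied by
$$\tfrac23\bigl(j(j+1)-j'(j'+1)+\tfrac34\bigr). \tag{2}$$

The following lemma is standard.

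**Lemma 2.** *Let $A\ge g(1-P)$, where $P$ is the projector onto $\ker A\neq0$, and let $V$ be Hermitian with $\|V\|\le g/10$. Then $\lambda(A+V)=\lambda(PVP)+O(\|V\|^2/g)$. If $PVP=0$, then $\lambda(A+V)=\lambda(-PVA^{-1}VP)+O(\|V\|^3/g^2)$. The operators on the right act on $\ker A$.*

*Proof.* Put $Q=1-P$. The number $\lambda=\lambda(A+V)$ has modulus at most $\|V\|$, and is the least eigenvalue of the Schur complement $PVP-PVQ\,(Q(A+V-\lambda)Q)^{-1}QVP$. Expand the inverse. ∎

Positive constants $c$ and $C$, and those implicit in $O(\cdot)$, may change from line to line. They never depend on the instance or on a feeder length $\ell$.

### 2.2 Arms and cables

A *square* is a 4-cycle $x,u,x',u'$, with *entry* $x$ and *exit* $x'$. In all our graphs $u$ and $u'$ have the same neighbours. So the Hamiltonian is affine in $B=S_u+S_{u'}$ and commutes with $B^2$. Replacing a singlet on $u,u'$ by a triplet with $\langle B\rangle=0$ does not change the energy. **We therefore restrict every such pair to spin 1 throughout.** This preserves the ground energy.

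A *dimer* is an edge, one of whose ends is called its entry. A *block* is a square or a dimer. A block has a total spin $K$ and a unique singlet state. Let $n$ be the projector onto the complement of the singlet, and let $E$ be the Hamiltonian of the block, shifted to have least eigenvalue 0.

For a dimer, $E=n$. For a square, $E=B\cdot(S_x+S_{x'})+2$. If $x,x'$ form a triplet, then $E=0,1,3$ according as $K$ has spin $0,1,2$. Otherwise $K$ has spin 1 and $E=2$.

A block *watches* a vertex $y$ if all its vertices are joined to $y$. This contributes $K\cdot S_y$ to the Hamiltonian.

An *arm* of length $\ell$ has blocks $1,\dots,\ell$ with entries $x_1,\dots,x_\ell$. Each block $i<\ell$ is a square and watches $x_{i+1}$. Up to a shift, the Hamiltonian of the arm is
$$\sum_{i<\ell}w_i+E_\ell,\qquad\text{where } w_i=E_i+K_i\cdot S_{x_{i+1}}.$$
Note that $w_i$ commutes with $n_i$, and vanishes when block $i$ is a singlet.

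**Lemma 3.** *(a) In an arm, $w_i\ge0$, $\;w_i+w_{i+1}\ge cn_i$ and $w_{\ell-1}+E_\ell\ge cn_{\ell-1}$. Hence*
$$\sum_{j\le i<\ell}w_i+E_\ell\ge c\sum_{j\le i\le \ell}n_i .$$

*(b) Suppose a dimer with total spin $T$ and projector $n$ watches the exit $x'$ of a square with Hamiltonian $E$. Then $E+T\cdot S_{x'}+n/2\ge cn$.*

*Proof.* (a) By (1), $w_i\ge0$. A vector in $\ker w_i$ with $n_i=1$ has $E_i=1$ and $K_i\cdot S_{x_{i+1}}=-1$. Since the operators have bounded size, it suffices to show that no non-zero such vector is annihilated by the next term.

If $E_\ell$ annihilates the vector and $i=\ell-1$, then block $\ell$ is a singlet. So $\langle K_i\cdot S_{x_\ell}\rangle=0$, a contradiction.

If $w_{i+1}$ annihilates it, then it is symmetric in $x_{i+1}$ and $x'_{i+1}$, and $K_{i+1}$ has spin at most 1. By symmetry, $K_i\cdot(S_{x_{i+1}}+S_{x'_{i+1}})=-2$. Thus the pair $x_{i+1},x'_{i+1}$ forms a singlet with $K_i$, so it is maximally mixed on its triplet space and independent of $B_{i+1}$. Then $K_{i+1}$ has spin 2 with probability $5/9$, again a contradiction.

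(b) The operator commutes with $n$, and the case $n=0$ is trivial. For $n=1$ it equals
$$\bigl(S_x\cdot B+1\bigr)+\bigl(S_{x'}\cdot(B+T)+\tfrac32\bigr).$$
Both brackets are non-negative by (1). On a common null vector, $B+T$ has spin 2, so the vector is symmetric in $B$ and $T$. Then $S_x\cdot(B+T)=-2$, contrary to (1). ∎

A *cable* of length $\ell$ consists of two identical arms of length $\ell$ and a *central edge* $x_1\bar x_1$. (Bars refer to the second arm.) It is a *bridge* if its end blocks are squares, and a *feeder* if they are dimers. Define
$$F_j=S_{x_1}\cdot S_{\bar x_1}+\sum_{i<j}(w_i+\bar w_i),\qquad L_\ell=F_\ell+E_\ell+\bar E_\ell .$$
Thus $L_\ell$ is the shifted Hamiltonian of the cable. Put $f_j=\lambda(F_j)$ and $e_\ell=\lambda(L_\ell)$.

**Lemma 4.** *For both kinds of cable, $e_\ell-f_\ell\to0$. There is a constant $g>0$ such that, for all large $\ell$, the operator $L_\ell$ has a unique ground state $\varphi_\ell$ and spectral gap at least $g$. For feeders, the quantity $\delta_\ell=\langle\varphi_\ell,n_\ell\varphi_\ell\rangle$ satisfies*
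$$0<\delta_\ell\le Ce^{-c\ell}\qquad\text{and}\qquad \delta_\ell\le C\ell^6\delta_{\ell+1}.$$

Being unique, $\varphi_\ell$ is a singlet. The proof of Lemma 4 is technical, and we postpone it to Section 3.5.

### 2.3 The link gadget

A *core* is a copy of $K_{2,3}$. Its two vertices of degree 3 are its *hubs*. Its ground energy is $-5/2$, and its ground space is a doublet in which the hubs have total spin 1 and the other vertices have total spin $3/2$. This doublet is our logical qubit. By (2) and symmetry, the spin of either hub compresses to $-\frac13$ times the logical spin.

We use one constant bridge length $k$, which is fixed in Section 3.2. A *link of length $\ell$* between two cores consists of a bridge of length $k$ and two feeders of length $\ell$, one for each side. On each side, one end dimer $D$ of the feeder is the *switch*. It watches a hub $y$ of the core, and also the exit $x'_k$ of the last square on that side of the bridge. In the picture, arrows mean "watches".

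```
        feeder                                         feeder
          |                                              |
          v                                              v
core <- switch -> [k] <- ... <- [1]---[1] -> ... -> [k] <- switch -> core
```

Write $T_D$ and $n_D$ for the total spin and the projector of the switch. The four edges by which it watches contribute
$$V_D=T_D\cdot(S_y+S_{x'_k}).$$
Note that $V_D=V_Dn_D$ and $\|V_D\|\le2$.

Deleting the central edge of the bridge splits a link, with its two cores, into two isomorphic *halves*.

### 2.4 A consequence of reflection positivity

Take a graph of maximum degree at most 7 with a distinguished vertex $x_1$. Let $h$ be its Hamiltonian, shifted so that $|\lambda(h)|\le2$, and write $S=S_{x_1}$. Join two copies of the graph by an edge between the copies of $x_1$.

Let $\theta$ be time reversal, the antiunitary map that negates every spin. Identify the vector $\alpha\otimes\theta\beta$ with the operator $|\alpha\rangle\langle\beta|$. States of the doubled graph become operators $X$, with the Hilbert–Schmidt norm $\|X\|_2$. The Hamiltonian becomes
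$$\hat h(X)=hX+Xh-\sum_aS^aXS^a .$$
It commutes with taking adjoints.

For Hermitian $X$, write $X=X_+-X_-$ for the decomposition into positive and negative parts. The maps $X\mapsto X_\pm$ are 1-Lipschitz in $\|\cdot\|_2$, since $X_+$ is the nearest point to $X$ in a convex cone.

**Lemma 5.** *Let $X$ be a Hermitian unit vector in the spectral subspace of $\hat h$ for $[\lambda(\hat h),\lambda(\hat h)+J]$. Suppose $X_\pm\ge|\Omega_\pm\rangle\langle\Omega_\pm|$. Let $W$ be a product of at most $r$ factors, each of which is $h$, some $S^a$, or $e^{-th}$ with $0\le t\le r$. Then for $0<\tau\le1$ and $0<\varepsilon<1/2$,*
$$|\langle\Omega_-,We^{-\tau h}\Omega_+\rangle|\le CJ^{1/2-\varepsilon},$$
*where $C$ depends only on $r$, $\tau$ and $\varepsilon$.*

*Proof.* Put $\Phi_t=e^{-t(\hat h-\lambda(\hat h))}$. The operator $|X|=X_++X_-$ is also a unit vector, so
$$4\langle X_-,\Phi_tX_+\rangle=\langle|X|,\Phi_t|X|\rangle-\langle X,\Phi_tX\rangle\le1-e^{-tJ}\le tJ. \tag{3}$$
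The Dyson series expresses $e^{-t\hat h}(X_+)$ as a sum of integrals of $YX_+Y^\dagger$, where
$$Y=e^{-t_0h}S^{a_1}e^{-t_1h}\cdots S^{a_p}e^{-t_ph},\qquad t_0+\dots+t_p=t .$$
Every term contributes non-negatively to (3), and $\operatorname{tr}(X_-YX_+Y^\dagger)\ge|\langle\Omega_-,Y\Omega_+\rangle|^2$.

Fix $a_1,\dots,a_p$, and put $f(t_0,\dots,t_p)=\langle\Omega_-,Y\Omega_+\rangle$. Consider the box in which $0\le t_i\le r^2+2$ for all $i$ and $t_p\ge\tau$. Since $|\lambda(\hat h)|\le5$, integrating (3) over $t$ gives $\|f\|_{L^2}=O(\sqrt J)$ on this box.

Next, each derivative of $f$ is bounded on the box, independently of the graph. To see this, note that the $m$-fold commutator of $h$ with $S^a$ is bounded in terms of $m$, because the degree is bounded. So $S^a$ and $e^{-t_ih}$ are bounded in each of the norms $\|(h+3)^mv\|$. The vector $e^{-t_ph}\Omega_+$ is bounded in each of these norms, since $t_p\ge\tau$ and $\|\Omega_\pm\|\le1$.

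By Sobolev embedding and interpolation, any fixed derivative of $f$ has supremum at most $C\|f\|_{L^2}^{1-2\varepsilon}\|f\|_{C^m}^{2\varepsilon}$, for $m$ large enough. The quantity in the lemma is, up to sign, a value of such a derivative. ∎

To apply Lemma 5 we need a supply of operators. Call an operator *accessible* if it is a non-commutative polynomial in $h,S^1,S^2,S^3$.

**Lemma 6.** *(a) In an arm of length $\ell>j$, every operator on the first $j-1$ squares is accessible.*

*(b) In a half of a link, with $x_1$ the end of the deleted edge, every operator on the arm of the bridge is accessible. So are the operators $T_D^aS_y^b$.*

*In both cases the polynomials can be chosen independently of $\ell$.*

This proof is also postponed to Section 3.5.

## 3 Proving hardness

### 3.1 The starting point

We reduce from the following problem.

> *Name.* WEIGHTED GRID HEISENBERG.
> *Instance.* A square grid with integer edge weights $t_{uv}$, of either sign and written in unary, and a rational number $b$. The Hamiltonian $H_t=\sum t_{uv}S_u\cdot S_v$ satisfies $\lambda(H_t)\le b$ or $\lambda(H_t)\ge b+1$.
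> *Question.* Is $\lambda(H_t)\le b$?

**Lemma 7** ([9, 17]). WEIGHTED GRID HEISENBERG *is QMA-hard.*

Indeed, Cubitt, Montanaro and Piddock [9] simulate the QMA-hard square-lattice Hamiltonians of Oliveira and Terhal [17] by square-lattice Heisenberg Hamiltonians with polynomially bounded real weights. Scaling and rounding gives the form above.

### 3.2 Implementing weighted edges

Let $\Gamma$ be a simple graph of maximum degree at most 3, with a length $\ell_e$ for each edge. Form $G=G(\Gamma)$ by replacing each vertex by a core and each edge $e$ by a link of length $\ell_e$. Attach at most two links to each hub. Let $m$ be the number of switches, and let $\delta=\max_e\delta_{\ell_e}$.

Let $H_0$ be the sum of the Hamiltonians of the cores, bridges and feeders, each shifted to have ground energy 0. Let $P$ project onto its kernel, which carries one logical qubit for each vertex of $\Gamma$. Let $P_D$ project onto the ground state of the feeder containing $D$. For a set $I$ of switches, put
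$$H_I=H_0+\sum_{D\in I}V_D .$$
When $I$ contains all switches, this is $H_G$ up to a shift.

**Lemma 8.** *For every sufficiently large $k$ there is a $\gamma>0$ such that, if all $\ell_e$ are sufficiently large, then $H_I\ge\gamma(1-P)-Cm\delta$ for every $I$.*

*Proof.* All sums below run over the switches in $I$ that are attached to the piece in question.

For a bridge with ground projector $P'$, put
$$Z=L_k-e_k+\sum_D\bigl(T_D\cdot S_{x'_k}+n_D/2\bigr).$$
This commutes with the $n_D$. Where they all vanish, $Z\ge g(1-P')$. Elsewhere, Lemma 3(b) gives $Z\ge f_k-e_k+c$, which is at least $c/2$ for large $k$. So for some constant $0<\sigma<1$,
$$Z-2\sigma\sum_Dn_D\ge\sigma(1-P'). \tag{4}$$

For a core with shifted Hamiltonian $H'$ and ground projector $P'$, put
$$Z=H'+\sum_D\bigl(T_D\cdot S_y+n_D/2\bigr).$$
The neighbours of a hub have total spin at most $\frac32+\sum n_D$, where the sum is over the switches at that hub. Applying (1) at both hubs gives $Z\ge0$. Also $Z=H'$ where all the $n_D$ vanish. Hence
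$$Z+\sigma\sum_Dn_D\ge c(1-P'). \tag{5}$$

For a feeder whose switch $D$ is in $I$, put $Z=L_\ell-e_\ell-(1-\sigma)n_D$. Since $L_\ell-n_D\ge f_\ell$, Lemma 4 gives $Z\ge\sigma g(1-P_D)-o(1)$ as $\ell\to\infty$. So the compression of $Z$ to the range of $1-P_D$ is at least $\sigma g/2$. Also $P_DZP_D\ge-\delta$ and $\|ZP_D\|\le\sqrt\delta$. By Cauchy–Schwarz,
$$Z\ge\tfrac14\sigma g(1-P_D)-C\delta. \tag{6}$$

Add (4), (5) and (6) over all pieces, together with $L_\ell-e_\ell\ge g(1-P_D)$ for the other feeders. The added multiples of each $n_D$ cancel, and the left-hand sides sum to $H_I$. ∎

Fix a value of $k$ for which Lemma 8 and the embedding result, Lemma 11, both hold.

**Lemma 9.** *For large $\ell$, the lowest four states of two cores joined by a link of length $\ell$ form a singlet and a triplet. Let $J(\ell)$ be the triplet energy minus the singlet energy. Then $J(\ell)=O(\delta_\ell^2)$.*

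*In general, if all $\ell_e$ are large and $m^2\delta$ is sufficiently small, then*
$$\lambda(H_G)=\Theta+\lambda\Bigl(\sum_{uv\in E(\Gamma)}J(\ell_{uv})\,S_u\cdot S_v\Bigr)+O(m^8\delta^3).$$
*The numbers $\Theta$, $J(\ell_e)$ and $\delta_{\ell_e}$ can be computed to $p$ bits in time polynomial in $|\Gamma|$, $p$ and $2^{\max\ell_e}$.*

*Proof.* The ground state of a feeder is a singlet, so $P_DV_DP_D=0$. Put $U_D=V_DP_D+P_DV_D$, which has norm at most $4\sqrt\delta$. For complex parameters $z_D$, define
$$H(z)=H_0+\sum_D\bigl((1-P_D)V_D(1-P_D)+z_DU_D\bigr).$$
Then $H(\mathbf 1)$ is the shifted Hamiltonian of $G$.

Conjugation by $2P_D-1$ changes the sign of $z_D$ and fixes $P$. So $H(0)$ is an average of conjugates of $H(\mathbf1)$, and it obeys the bound in Lemma 8. Since $H(0)P=0$, it has kernel projector $P$ and gap at least $\gamma/2$.

Let $\rho=c/(m^2\delta)$ with $c$ small. For $|z_D|^2\le\rho$, the perturbation $\sum z_DU_D$ has norm at most $\gamma/100$. So the Riesz projector $\Pi(z)$ for the spectrum of $H(z)$ in the disc of radius $\gamma/4$ is analytic, and $\|\Pi(z)-P\|<1/2$. On the range of $P$, define the effective Hamiltonian of des Cloizeaux [7],
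$$\Lambda(z)=(P\Pi P)^{-1/2}\,PH(z)\Pi P\,(P\Pi P)^{-1/2}.$$
It is analytic, rotation invariant, and of norm $O(1)$. For real $z$ it is Hermitian, and its spectrum is the low spectrum of $H(z)$.

The function $\Lambda$ is even in each $z_D$, so it is analytic in the variables $z_D^2$. Let $\Lambda_I$ be its value at the indicator vector of $I$. By Cauchy's estimate along a ray, $\Lambda_I$ is within $O(\rho^{-3})$ of the value of the quadratic Taylor polynomial in these variables. The values of a quadratic polynomial on $\{0,1\}^m$ are determined by inclusion–exclusion from sets of size at most 2. As $\Lambda_\emptyset=0$, we get
$$\Lambda(\mathbf1)=\sum_D\Lambda_{\{D\}}+\sum_{\{D,D'\}}\bigl(\Lambda_{\{D,D'\}}-\Lambda_{\{D\}}-\Lambda_{\{D'\}}\bigr)+O(m^2\rho^{-3}). \tag{7}$$

If $z_D=0$, then $P_D$ commutes with $H(z)$. The range of $\Pi(z)$ then lies in that of $P_D$, where the term for $D$ vanishes. So $\Lambda_I$ is the effective Hamiltonian of $H_I$, and is a sum over the connected components of the corresponding graph.

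A component with only one core contributes a scalar, by rotation invariance. When $|I|\le2$, two cores lie in one component only if $I$ consists of the two switches of a link $uv$. In that case rotation invariance makes $\Lambda_I$ a scalar plus $J(\ell_{uv})S_u\cdot S_v$. With (7), this proves the formula for $\lambda(H_G)$.

For a single link we have $m=2$, and the bracket in (7) is a mixed second difference of order $\rho^{-2}$. This gives $J(\ell)=O(\delta_\ell^2)$.

Finally, every quantity required is obtained from the eigenvalues, or the gapped ground state, of a system of $O(\max\ell_e)$ spins. ∎

### 3.3 The main lemma

**Lemma 10.** *For each $\varepsilon>0$ there is a $c>0$ such that $J(\ell)\ge c\,\delta_\ell^{2+\varepsilon}$ for all large $\ell$.*

*Proof.* Write $\delta=\delta_\ell$ and $\varphi=\varphi_\ell$. Regard the two cores and their link as a doubled graph, as in Section 2.4.

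The Hamiltonian of a half is $h=h_0+V$, where $V=V_D$ and $h_0$ is the sum of the shifted Hamiltonians of the core, the feeder and the arm of the bridge. Let $\omega$ be the state of the arm in which every square is a singlet, and let $|\pm\rangle$ be the two logical basis states of the core. By Lemmas 3 and 4, $h_0$ has a constant gap $g_0$, and its kernel is spanned by
$$\psi_\pm=|\pm\rangle\otimes\varphi\otimes\omega .$$
Let $J\ge0$ be the energy of the low triplet minus $\lambda(\hat h)$. It suffices to bound $J$ from below, since $J>0$ implies $J=J(\ell)$.

*Step 1: two vectors to which Lemma 5 applies.* The ground state of the bridge is unique, so it corresponds to a Hermitian operator $\Xi$ on the arm. Changing its sign if necessary, we may choose a unit eigenvector $\chi$ with eigenvalue $\sqrt2\,s>0$. These objects depend only on $k$. The operator
$$X^0=\tfrac1{\sqrt2}\bigl(|+\rangle\langle+|-|-\rangle\langle-|\bigr)\otimes|\varphi\rangle\langle\varphi|\otimes\Xi$$
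is a unit vector of spin 1 in the range of $P$.

In the proof of Lemma 9 we have $\|\Pi(\mathbf1)-P\|=O(\sqrt\delta)$ for a single link. So projecting and normalising $X^0$ gives a Hermitian member $X$ of the low triplet, with $\|X-X^0\|_2=O(\sqrt\delta)$. Define
$$\Omega_\pm=X_\pm\bigl(|\pm\rangle\otimes\varphi\otimes\chi\bigr).$$
Then $X_\pm\ge X_\pm^2\ge|\Omega_\pm\rangle\langle\Omega_\pm|$. By the Lipschitz property,
$$\Omega_\pm=s\,|\pm\rangle\otimes\varphi\otimes\chi+O(\sqrt\delta).$$

On any unit vector whose feeder is in the state $\varphi$, the operator $V$ has size $O(\sqrt\delta)$. By Duhamel's formula,
$$e^{-h}\Omega_+=|+\rangle\otimes\varphi\otimes\chi'+O(\sqrt\delta)$$
for a fixed non-zero vector $\chi'$. Choose fixed operators $R_\pm$ on the arm with $R_-(s\chi)=\omega$ and $R_+\chi'=\omega$. Put $\Psi_-=R_-\Omega_-$ and $\Psi_+=R_+e^{-h}\Omega_+$. Then
$$\Psi_\pm=\psi_\pm+O(\sqrt\delta). \tag{8}$$

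*Step 2: a matrix element of order $\delta$.* Let $M=n_DS_y^-$, where $S_y^-$ is the lowering operator of the hub. Then $M=n_DMn_D$ and $|\langle\psi_-,M\psi_+\rangle|=\delta/3$. For $t>0$, define the entire function
$$\phi(\xi)=\bigl\langle\Psi_-,\;e^{-t(h-\xi V)}\,M\,e^{-t(h-\xi V)}\,\Psi_+\bigr\rangle .$$

At $\xi=1$ the exponentials are $e^{-th_0}$. By (8), the gap of $h_0$, and the fact that $n_D$ has norm $\sqrt\delta$ on $\ker h_0$,
$$n_De^{-th_0}\Psi_\pm=n_D\psi_\pm+O(\delta)+O(e^{-g_0t}\sqrt\delta).$$
Fix $t$ to be a sufficiently large constant. Then $|\phi(1)|\ge\delta/4$ for all large $\ell$.

For $|\xi|\le2$, Duhamel's formula and (8) give $e^{-t(h-\xi V)}\Psi_\pm=\psi_\pm+O(\sqrt\delta)$. Hence $|\phi(\xi)|\le C\delta$ on this disc, and the $p$th Taylor coefficient of $\phi$ at 0 has modulus at most $C2^{-p}\delta$. Comparing with $\phi(1)$, some coefficient of bounded order has modulus at least $c\delta$.

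*Step 3: comparison.* By the Dyson series, this coefficient is an integral, over a bounded region, of terms
$$\bigl\langle\Omega_-,\;R_-^\dagger\,e^{-t_0h}V\cdots M\cdots Ve^{-t_{p+1}h}\,R_+\,e^{-h}\Omega_+\bigr\rangle .$$
By Lemma 6, the operators $R_-^\dagger$, $R_+$, $V$ and $M=\frac12T_D^2S_y^-$ are fixed polynomials in $h$ and $S$. So Lemma 5 bounds the coefficient by $CJ^{1/2-\varepsilon'}$, for any fixed $0<\varepsilon'<1/2$. Thus $c\delta\le CJ^{1/2-\varepsilon'}$, and the lemma follows on taking $\varepsilon'$ small. ∎

### 3.4 The main result

Lemmas 9 and 10 control a weight only approximately. However, links of equal length have exactly equal weights. We use this to obtain integer weights by counting edges.

Let $\mathcal G_R$ be the subgraph of the square lattice formed by the horizontal and vertical lines whose fixed coordinate is a multiple of $R$.

To *mediate* an edge $uv$ is to replace it by a new edge $zz'$ and two *legs*. The legs are $uz$ and $vz$ for a negative edge, and $uz$ and $vz'$ for a positive edge. This is the gadget of [19].

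**Lemma 11.** *There are arbitrarily large $k$ with the following property. Let $\Sigma$ be a subgraph of $\mathcal G_R$ of maximum degree at most 3, with $R$ large, and obtain $\Gamma$ by mediating all its edges. If every $\ell_e\le R/10$, then $G(\Gamma)$ is planar and has maximum degree at most 7. For a suitable assignment of links to hubs, it can be embedded as a subgraph of $\mathbb L$ in polynomial time.*

We prove this in Section 4.

*Proof of Theorem 1.* Take an instance $H_t$ of WEIGHTED GRID HEISENBERG. Let $R$ be a large odd integer, of polynomial size, that exceeds the side of the grid and every $|t_{uv}|$.

**The signed graph $\Sigma$.** Give each grid vertex $v$ a square region of side $(R+2)R$, bounded by lines of $\mathcal G_R$. Neighbouring regions are at distance $R$. Each side of a region has $R+1$ crossing points in its interior.

Let $A_v$ be the tree consisting of the boundary of the region, less one edge, together with $R$ outward spokes on each side. The spokes leave from the first $R$ crossing points and have $(R-1)/2$ new vertices each. The tips of facing spokes are then adjacent in $\mathcal G_R$.

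All the trees $A_v$ have the same number $a=O(R^2)$ of vertices. Let $B_v$ be a path of $a-1$ vertices that winds through the interior of the region, starting next to an unused crossing point of the boundary. There is room for it, since such a path can have $\Omega(R^3)$ vertices.

The edges of $\Sigma$ fall into three classes:

1. The edges of all the $A_v$ and $B_v$. These are negative.
2. For each $v$, the edge from $A_v$ to the start of $B_v$. These are positive.
3. For each grid edge $uv$, exactly $|t_{uv}|$ edges between facing spokes of $A_u$ and $A_v$. These have the sign of $t_{uv}$.

Let $N=|V(\Sigma)|$, so $R\le N=O(R^4)$. Let $H_i$ be the sum of $\pm S_u\cdot S_v$ over the edges of class $i$, with the given signs. Each $H_i$ has norm $O(N)$.

**The lengths.** Put $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(400,436,446,450)$. Compute approximations to $\delta_\ell$ for increasing $\ell$, starting from a large constant. Let $\ell_i$ be the first length for which the approximation is at most $N^{-\alpha_i/2-1/4}$.

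By Lemma 4, $\ell_i=O(\log N)$, and $\delta_{\ell_i}$ is within a factor $O(\log^6N)$ of this threshold. By Lemmas 9 and 10, with $\varepsilon=10^{-3}$, the weights $J_i=J(\ell_i)$ satisfy
$$N^{-\alpha_i-1}\le J_i\le N^{-\alpha_i}.$$

Obtain $\Gamma$ by mediating every edge of $\Sigma$. Give each edge $zz'$ the length $\ell_0$, and give the legs of an edge of class $i$ the length $\ell_i$. Let $G=G(\Gamma)$. By Lemma 11, $G$ has the form required by the theorem.

Put $\kappa_i=J_i^2/(2J_0)$. Then
$$\frac{J_1}{J_0}\le N^{-35},\quad \frac{\kappa_1}{\kappa_3}\le N^{30},\quad \frac{\kappa_2}{\kappa_1}\le N^{-18},\quad N^6\le\frac{\kappa_2}{\kappa_3}\le N^{10},\quad \kappa_3\ge\tfrac12N^{-502}.$$

**The ground energy.** We make four approximations. Each has error $O(\kappa_3/N^2)$, apart from an additive shift that can be computed to that accuracy in polynomial time.

First, $m=O(N)$ and $\delta\le N^{-200}$. So Lemma 9 replaces $H_G$ by the weighted Hamiltonian on $\Gamma$, with error $O(N^{-592})$.

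Second, apply the second part of Lemma 2, taking $A=J_0\sum(S_z\cdot S_{z'}+\frac34)$. On a singlet, $S_{z'}$ acts as $-S_z$. So a mediated edge of class $i$ contributes $-J_i^2(S_u\pm S_v)^2/(4J_0)$, with the plus sign for a negative edge. There are no cross terms between different mediators. Up to a shift, we obtain $\kappa_1H_1+\kappa_2H_2+\kappa_3H_3$, with error $O(N^3J_1^3/J_0^2)$.

Third, the ground space of $H_1$ consists of the states that are symmetric on each tree. Its gap is at least $N^{-4}/4$. To see this, let $\psi$ be a unit vector orthogonal to the symmetric states of a tree. Some permutation of the tree moves $\psi$ by at least 1, and this permutation is a product of at most $N^2$ edge transpositions. So some edge transposition $\pi$ has $\|\psi-\pi\psi\|\ge N^{-2}$. That edge has excess energy $\|\psi-\pi\psi\|^2/4$.

Lemma 2 therefore restricts us to the ground space of $H_1$, with error $O(N^6\kappa_2^2/\kappa_1)$. On that space, each spin of a tree compresses to the average spin of the tree.

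Fourth, $H_2$ has now become
$$\sum_v \frac{S_{A_v}\cdot S_{B_v}}{a(a-1)},$$
where the two factors have spins $a/2$ and $(a-1)/2$. As in [16], each summand has a ground doublet, and the gap is at least $N^{-2}$. By (2), a spin of $A_v$ compresses to $\mu=(a+2)/(3a)$ times the spin of the doublet. So Lemma 2 replaces $\kappa_3H_3$ by $\kappa_3\mu^2H_t$, with error $O(N^4\kappa_3^2/\kappa_2)$.

Altogether,
$$\lambda(H_G)=\Theta'+\kappa_3\mu^2\lambda(H_t)+O(\kappa_3/N^2),$$
where $\Theta'$ and $\kappa_3$ can be computed to any inverse-polynomial accuracy in polynomial time. Since $\mu>1/3$, the two cases of the promise are separated by at least $\kappa_3/10$. Taking polynomially many disjoint translates of $G$ increases the separation to 2, and we can then compute a suitable threshold. ∎

### 3.5 The deferred proofs from Section 2

*Proof of Lemma 6.* We use two observations.

*(i) If $S_U$ is accessible, then so are the operators*
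$$Y^{ab}=\sum_{u\in U,\ v\notin U,\ uv\in E}S_u^aS_v^b .$$
Commutation with $S_U$ annihilates every term of $h$ except $\sum_aY^{aa}$. It acts on the first index of $Y^{ab}$ by the spin-1 representation. Non-empty products of the spin-1 matrices span all $3\times3$ matrices. So each $Y^{ab}$ is a fixed combination of iterated commutators of $h$ with $S_U$. In particular, if the spin of a single vertex is accessible, then so is the total spin of its neighbours.

*(ii) Suppose that $S_U$ is accessible, and that the state space of $U$ is a sum of two inequivalent irreducible representations. Suppose also that*
$$Y^{ab}=S_U^aA^b+S_v^aO^b,$$
*where $v\in U$ has a spin that does not preserve this decomposition, and $A$ and $O$ are total spins of sets outside $U$. Then $O$ and the $S_U^aA^b$ are accessible. If $O^2$ is invertible, then every operator on $U$ is accessible.*

Polynomials in $S_U$ give all block-diagonal operators on $U$. Multiply $Y^{ab}$ by these on both sides, and take off-diagonal blocks. This shows that $qO^b$ is accessible for every block-off-diagonal $q$. Hence so is $qq'[O^b,O^c]$ for any two such $q$ and $q'$. The products $qq'$ span a space containing the identity, so $O$ is accessible. It follows that $S_v^aO^b$ and $S_U^aA^b$ are accessible. If $O^2$ is invertible, its inverse is a polynomial in $O^2$, and so $q$ is accessible. This proves (ii).

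Now suppose that all operators on the squares before $i$, and on $x_i$, are accessible, and that block $i+1$ is a square. Applying (i) at $x_i$, and subtracting $K_{i-1}$ if $i>1$, gives $S_U$ for $U=\{u_i,u_i',x_{i+1}\}$.

This set carries spins ½ and 3/2. Observation (ii) applies with $v=x_{i+1}$ and $A=S_{x_i}+S_{x_i'}$. Here $O=B_{i+1}+S_{x_{i+2}}$, or $O=B_{i+1}$ if block $i+1$ is last. In both cases $O^2$ is invertible. So all operators on $U$ are accessible. Since $S_U^2$ is invertible, $A$ is accessible, and hence so is $S_{x_i'}$. Induction proves (a).

For (b), the induction reaches $x_k$. Applying (i) in turn to $\{x_k\}$, $\{u_k,u_k'\}$ and $\{x_k'\}$ gives $B_k$, then $S_{x_k'}$, then $T_D$. Finally apply (ii) to $U=D$, where $v$ is the entry of $D$, $A=S_y+S_{x_k'}$, and $O$ is the total spin of the square watching $v$. This gives $T_D^aS_y^b$.

None of these steps depends on $\ell$. ∎

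*Proof of Lemma 4.* Let $Q_j$ project onto the complement of the states in which all blocks of index at least $j$, in both arms, are singlets.

**Energies.** The $f_j$ are non-decreasing. They are at most 0, as a product of singlets shows. So they have a limit $f$, and $e_\ell\ge f_\ell$.

In a ground state of $F_{\ell+1}$, Lemma 3 gives
$$c\,\langle n_{\ell-1}+\bar n_{\ell-1}\rangle\le f_{\ell+1}-f_{\ell-1}=o(1).$$
Take the reduced state on the first $\ell-1$ squares of each arm, and append singlets. Its energy under $L_\ell$ is at most $f_{\ell+1}+3\langle n_{\ell-1}+\bar n_{\ell-1}\rangle$. Hence $e_\ell\to f$.

By Lemma 3 again, there are positive numbers $\eta_j\to0$ such that
$$L_\ell-e_\ell\ge cQ_j-\eta_j\qquad\text{for all }\ell\ge j. \tag{9}$$

**The gap.** Suppose that the difference $J$ between the lowest two eigenvalues, counted with multiplicity, tends to 0 along a sequence of lengths $\ell\to\infty$. View the cable as a doubled arm.

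The Hermitian elements of the spectral subspace for $[e_\ell,e_\ell+J]$ form a real space of dimension at least 2. Negation exchanges positive and negative parts. So, by continuity, this space contains a unit vector $X$ with $\|X_+\|_2^2=\|X_-\|_2^2=\frac12$.

Let $\Pi_j$ project onto the states of one arm whose blocks of index at least $j$ are singlets. It has rank $12^{j-1}$. For fixed $j$, and far enough along the sequence, (9) gives
$$\|X-\Pi_jX\Pi_j\|_2\le\epsilon_j,\qquad\text{where }\epsilon_j=\sqrt{2\eta_j/c}.$$
By the Lipschitz property, $\|(1-\Pi_j)X_\pm\|_2\le\epsilon_j$.

First take a fixed $j$ with $\epsilon_j\le\frac12$. Then $\|\Pi_jX_\pm\|_2\ge\frac12$, so the largest eigenvalue of $X_\pm$ is at least a constant $\beta>0$. Let $v_\pm$ be corresponding unit eigenvectors.

Now take a larger fixed $j$ with $\epsilon_j\le\beta/10$. Then $\|v_\pm-\Pi_jv_\pm\|\le\frac1{10}$. Let $W$ be the operator on the first $j-1$ squares given by $|\Pi_jv_-\rangle\langle\Pi_jv_+|$, extended by the identity on the later blocks. Since $\|h\Pi_j\|=O(j)$, a sufficiently small constant $\tau$ gives
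$$|\langle v_-,We^{-\tau h}v_+\rangle|\ge\tfrac12 .$$
By Lemma 6, $W$ is a combination, with bounded coefficients, of a fixed finite list of words in $h$ and $S$. Lemma 5, with $\Omega_\pm=\sqrt\beta\,v_\pm$, now gives $\beta/2\le CJ^{1/4}$. This contradicts $J\to0$.

**Decay.** Let $\varphi=\varphi_\ell$ and $q_j=\|Q_j\varphi\|^2$. For $j\ge2$, the only terms of $L_\ell$ that fail to commute with $Q_j$ are $w_{j-1}$ and $\bar w_{j-1}$. They annihilate the range of $1-Q_{j-1}$. So, once $j$ exceeds a constant, (9) and the eigenvalue equation give
$$\tfrac c2q_j\le\langle Q_j\varphi,(L_\ell-e_\ell)Q_j\varphi\rangle=-\langle Q_j\varphi,L_\ell(1-Q_j)\varphi\rangle\le C\sqrt{q_j(q_{j-1}-q_j)} .$$
Thus $q_j$ decreases geometrically, and $\delta_\ell\le q_\ell\le Ce^{-c\ell}$.

**Lower bounds.** For $i\ge2$, apply $n_i$ to the eigenvalue equation. This gives
$$(K_{i-1}\cdot S_{x_i})(1-n_i)\varphi=-n_i(L_\ell-e_\ell)n_i\varphi .$$
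On the singlet of block $i$ we have $\langle S_{x_i}^aS_{x_i}^b\rangle=\frac14$ if $a=b$, and 0 otherwise. Also $K_{i-1}^2\ge2n_{i-1}$. So the left-hand side has squared norm at least $\frac12\|n_{i-1}(1-n_i)\varphi\|^2$. Therefore
$$\|n_{i-1}\varphi\|\le C\ell\,\|n_i\varphi\|. \tag{10}$$
The same holds in the other arm, and $\|\bar n_i\varphi\|=\|n_i\varphi\|$ by uniqueness.

If $\delta_\ell=0$, then (10) makes $\varphi$ a product of singlets. That state is not an eigenvector, because of the central edge. So $\delta_\ell>0$.

Finally, let $\psi=(1-Q_{\ell-1})\varphi_{\ell+1}$. By (10), $\|\psi-\varphi_{\ell+1}\|=O(\ell^2\sqrt{\delta_{\ell+1}})$. In both $\psi$ and $L_{\ell+1}\psi$, the blocks of index at least $\ell$ are singlets. Replace those blocks by a singlet dimer in each arm. This turns $\psi$ into a vector $\psi'$ for the feeder of length $\ell$, with
$$n_\ell\psi'=0,\qquad\|\psi'\|=1-o(1),\qquad\|(L_\ell-e_{\ell+1})\psi'\|=O(\ell^3\sqrt{\delta_{\ell+1}}).$$
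Since $e_{\ell+1}-e_\ell\to0$ and the gap is at least $g$, the component of $\psi'$ orthogonal to $\varphi_\ell$ has norm $O(\ell^3\sqrt{\delta_{\ell+1}})$. Applying $n_\ell$ gives $\sqrt{\delta_\ell}=O(\ell^3\sqrt{\delta_{\ell+1}})$. ∎

## 4 The embedding in the lattice

*Proof of Lemma 11.* A hub has degree at most $3+4$. The entry of a block has at most four neighbours in the preceding square and at most three others. All remaining vertices have degree at most 4.

The graph $\Gamma$ is planar. Apart from its feeders, a link is a chain of edges, 4-cycles, wheels and copies of $K_4-e$. Consecutive pieces share one vertex, and the two attachment vertices of each piece lie on a common face. A feeder is a chain of the same kind, hanging from a single vertex. The hubs of a core also lie on a common face. Hence $G(\Gamma)$ is planar.

For the embedding, identify the middle layer of $\mathbb L$ with $\mathbb Z^2$. Each unit face has two *poles*, one above and one below. Both are adjacent to all four corners of the face.

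**Arms.** Place the entries $x_1,x_2,\dots$ along a lattice path. For the step $x_i\to x_{i+1}$, choose one of the two faces beside it. Let $u_i,u_i'$ be the poles of that face, and let $x_i'$ be its corner opposite to $x_i$. These vertices form a square, and all of them are adjacent to $x_{i+1}$.

Use paths whose straight stretches have length at least 4, and whose non-consecutive stretches are at distance at least 4. Choose the outer face for the last two steps before each turn. Then no vertex is used twice. So a cable can follow any such path, with one step serving as its central edge.

**Cores and switches.** Put the hubs at $(0,0)$ and $(0,-1)$. For the other three vertices of the core, use poles of the two faces that contain both hubs.

Each switch consists of its entry and one pole of the face listed below. The last square of the bridge consists of $x_k$, $x_k'$ and the two poles of its own face.

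| hub | switch entry | switch face | $x_k'$ | face of square $k$ | $x_k$ |
|---|---|---|---|---|---|
| $(0,0)$ | $(1,0)$ | $[0,1]\times[0,1]$ | $(1,1)$ | $[1,2]\times[1,2]$ | $(1,2)$ or $(2,2)$ |
| $(0,0)$ | $(-1,0)$ | $[-1,0]\times[0,1]$ | $(-1,1)$ | $[-2,-1]\times[1,2]$ | $(-1,2)$ or $(-2,2)$ |
| $(0,-1)$ | $(0,-2)$ | $[0,1]\times[-2,-1]$ | $(1,-2)$ | $[1,2]\times[-3,-2]$ | $(1,-3)$ or $(2,-3)$ |

The first two feeders arrive along the horizontal axis, using the faces below it. The third arrives from below along the vertical axis, using the faces on its left.

The first two bridge arms arrive from above, using the faces on the right and on the left respectively. The third arrives from below, using the faces on its right.

These structures are disjoint, and parallel paths can turn away from each other as they leave the core. The two choices for $x_k$ allow either parity for the length of each bridge arm.

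**The global layout.** Magnify $\mathcal G_R$ by a large constant $\nu$, and thicken its lines to corridors of width $\nu/2$. The complement of the corridors consists of square *cells*. The *tile* of a vertex of $\mathcal G_R$ is the part of the corridors lying in the $\nu\times\nu$ square centred on it.

In the tile of a vertex of $\Sigma$, draw the corresponding vertex of $\Gamma$. Also draw there the mediators of its upward and rightward edges. A link between two tiles has the central edge of its bridge on their common boundary.

The part of $\Gamma$ in a tile is a tree, and each region into which it cuts the tile borders a cell. So every feeder can be led from its core to the boundary of a cell without crossings.

There are only finitely many kinds of tile, and we fix one drawing for each. For large $\nu$, the curves of these drawings can be followed by lattice paths of length $O(\nu)$. Away from the cores, these paths are at mutual distance $\Omega(\nu)$.

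Each bridge arm then has a private area of order $\nu^2$ in which to make detours. These add any even length from a constant up to $\Omega(\nu^2)$. Together with the choice of parity, this lets us give every bridge arm the same length $k$, a suitable constant multiple of $\nu$.

It remains to find room for the feeders. They reach the boundary of each cell at points that are $\Omega(\nu)$ apart. Continue each one along the straight segment that leads halfway to the centre of the cell. These segments remain $\Omega(\nu)$ apart, so they can be followed by disjoint lattice paths of the permitted kind. Each has length $\Omega(\nu R)$. A feeder needs only $2\ell_e\le R/5$ steps, so it fits on an initial portion of its path. ∎
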